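\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonexistence or nonuniqueness in law]{Nonexistence or Nonuniqueness in Law for Stochastic Fractional Navier--Stokes Equations with Arbitrary Additive Noise}
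\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes equations on the three-dimensional torus with dissipation $(-\Delta)^\alpha$, $0<\alpha<\frac54$, driven by an arbitrary distribution-valued $GG^*$-Wiener process. We prove that either there is no finite-energy martingale solution at all, or every initial condition in $L^2$ admits a continuum of global probabilistically strong solutions with distinct laws. For spatially homogeneous noise the second case occurs if and only if $\Tr[(-\Delta)^{-\max\{\alpha,1/2\}}GG^*]<\infty$. When $\alpha<\frac12$, this includes noises for which the linear equation has no finite-energy solution. For general noise the critical space is $H^{-\alpha}+H^{-1/2,4/3}$, up to a second Lorentz index.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the stochastic fractional Navier--Stokes system on the torus $\T^3$,
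\begin{equation}\label{NS}\tag{FNS}
\begin{cases}
du+\big(\divv(u\otimes u)+\nabla p+(-\Delta)^\alpha u\big)\,dt=dB,\\
\divv u=0,
\end{cases}
\end{equation}
where $B$ is a $GG^*$-Wiener process. Our main interest is the hypodissipative range $\alpha<\frac12$, but we allow all $\alpha\in(0,\frac54)$. Rehmeier and Schenke \cite{RS} proved that for $\alpha<\frac12$ there is an initial condition with two martingale solutions, provided that
\begin{equation}\label{RSnoise}
\Tr\big[(-\Delta)^{\frac52-\alpha+\sigma}GG^*\big]<\infty\quad\text{for some }\sigma>0.
\end{equation}
They left open whether a rougher noise can restore uniqueness in law. We show that it cannot: whatever the noise, uniqueness fails for every initial condition as soon as one finite-energy martingale solution exists. We also determine how rough the noise can be before solutions cease to exist.

The proof rests on the linear problem obtained by replacing $u\otimes u$ in \eqref{NS} with a free integrable stress $F$. By convex integration, every solution of this problem yields solutions of \eqref{NS}. One may then regard $F$ as a control whose task is to damp the noise. Suppose that a piece of noise of amplitude $A$, living on a cube of side $\ell$, is damped at rate $\lambda$. The remaining energy is of order $A^2\lambda^{-1}\ell^3$, and the stress has $L^1$-norm of order $A\lambda^{1/2}\ell^4$. For the best $\lambda$ the sum is of order $(A\ell^{1/2})^{4/3}\ell^3$. This suggests that the noise should have $-\frac12$ derivatives in $L^{4/3}$, however weak the dissipation is. We realize this damping in a wavelet basis. A weak-type Littlewood--Paley estimate in space-time then shows that no control, even an anticipating one, does essentially better.

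Convex integration was brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13} and to the Navier--Stokes equations by Buckmaster and Vicol \cite{BV}. The range $\alpha<\frac54$ was reached in \cite{BCV,LT}. Nonuniqueness in law for $\alpha=1$ is due to Hofmanov\'a, Zhu and Zhu \cite{HZZ1}. For $\alpha=1$ and trace-class noise they later treated every initial condition in $L^2$ \cite{HZZ2}, and Cheskidov, Zeng and Zhang \cite{ChZZ} obtained solutions with continuous energy. Cao, Zeng and Zhang \cite{CaZZ} treat every initial condition for $\alpha\in[1,2)$ and $H^4$-valued noise. For $\alpha=1$ and space-time white noise, nonunique solutions of infinite energy are constructed in \cite{HZZ3}.

In the hypodissipative range, the theorem of \cite{RS} was found independently by Yamazaki \cite{Y}. Kinra and Koley \cite{KK} constructed global and stationary H\"older continuous solutions under the assumption $\Tr[(-\Delta)^{5/2}GG^*]<\infty$. See \cite{LLZ} for the Onsager exponent in the stochastic Euler equations, and \cite{LRS} for Leray--Hopf solutions with transport noise and very small $\alpha$. That convex integration can produce solutions which are more regular than the linear equation predicts was observed for the SQG equation in \cite{HZZ4}; see also the survey \cite{DY}. We know of no earlier necessary and sufficient condition on the noise for \eqref{NS}.

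\subsection*{Main Result}
Let $\Lambda=(-\Delta)^{1/2}$ and $\ba:=\max\{\alpha,\frac12\}$. We only assume that $G$ is Hilbert--Schmidt from a separable Hilbert space $U$ into a solenoidal Sobolev space $H^{-s_0}$ of some order $s_0\ge3$. Thus $B=\sum_jg_jW_j$, where the $g_j$ are the images of an orthonormal basis of $U$ and the $W_j$ are independent Brownian motions. We write
\[
\Tr[(-\Delta)^{-s}GG^*]=\sum_j\|\Lambda^{-s}g_j\|_{L^2}^2,\qquad \varrho_G(x):=\Big(\sum_j|\Lambda^{-1/2}g_j(x)|^2\Big)^{1/2},
\]
with $\varrho_G:=\infty$ if some $\Lambda^{-1/2}g_j$ is not integrable. Let $\cG_r$ be the class of all $G=G_1+G_2$ such that
\[
\Tr[(-\Delta)^{-\alpha}G_1G_1^*]<\infty\quad\text{and}\quad\varrho_{G_2}\in L^{4/3,r}(\T^3).
\]
Here $L^{4/3,r}$ is the Lorentz space, so $L^{4/3,4/3}=L^{4/3}$. For $\alpha\le\frac12$, membership in $\cG_r$ just means $\varrho_G\in L^{4/3,r}$. The noise is called \emph{homogeneous} if its law is invariant under translations of $\T^3$. Our martingale solutions are only required to satisfy $\E\int_0^T\|u\|_{L^2}^2dt<\infty$, see Definition \ref{def:sol}.

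\begin{theorem}\label{main}
Let $\alpha\in(0,\frac54)$ and let $G$ be arbitrary. Exactly one of the following holds.
\begin{itemize}
\item[(E)] There is no martingale solution to \eqref{NS}, for any initial condition in $L^2_\sigma$.
\item[(N)] For every $u_0\in L^2_\sigma$ there are probabilistically strong solutions $u^\theta$, $\theta\in\R$, on $[0,\infty)$ with initial condition $u_0$, whose laws on $[0,T]$ are pairwise distinct for every $T>0$.
\end{itemize}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $G\in\cG_{4/3}$, then \textup{(N)} holds.
\item If $G\notin\cG_4$, then \textup{(E)} holds in the following stronger form.
\begin{itemize}
\item[(E$^+$)] Almost surely, there is no open interval $J\subset\R_+$ on which \eqref{NS} has a distributional solution in $L^2(J,L^2_\sigma)$.
\end{itemize}
\item If the noise is homogeneous, then \textup{(N)} holds if and only if
\begin{equation}\label{sharp}
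\Tr\big[(-\Delta)^{-\ba}GG^*\big]<\infty,
\end{equation}
and otherwise \textup{(E$^+$)} holds.
\item If $\Tr[(-\Delta)^{-s}GG^*]<\infty$ for some $s<\ba$, then \textup{(N)} holds with solutions which have paths in $C(\R_+,L^2_\sigma)$ and satisfy, for some $\gamma\in(0,1)$,
\begin{equation}\label{moments}
\E\Big[\sup_{t\le T}\|u(t)\|_{L^2}^p+\|u\|_{L^2(0,T;H^\gamma)}^p\Big]<\infty\quad\text{for all }p,T\in[1,\infty).
\end{equation}
For homogeneous noise this trace condition is also necessary for the existence of a martingale solution satisfying \eqref{moments} for some $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}

The laws of the solutions in (iv) satisfy conditions (M1)--(M3) of \cite[Definition 2.1]{RS}, so (iv) contains the main theorem of that paper. As an illustration let $\alpha<\frac12$ and $G=\Lambda^{-a}$. Condition \eqref{RSnoise} means $a>4-\alpha$, the noise is of trace class for $a>\frac32$, and the linear equation has finite-energy solutions for $a>\frac32-\alpha$. Theorem \ref{main} gives (N) for $a>1$ and (E$^+$) for $a\le1$. It also decides the case of a single Brownian motion pushing the fluid along a coordinate plane or a coordinate line. For the plane, $\varrho_G$ grows like $\dist^{-1/2}$ and (N) holds. For the line, $\varrho_G$ grows like $\dist^{-3/2}$ and (E$^+$) holds.

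It is natural to conjecture that (N) is equivalent to $G\in\cG_{4/3}$. This is false, and no other Lorentz index gives an equivalence either.

\begin{proposition}\label{examples}
Let $\alpha\le\frac12$.
\begin{enumerate}[label=(\alph*)]
\item There is $G\in\bigcap_{r>4/3}\cG_r$ for which \textup{(E)} holds.
\item There is $G\notin\bigcup_{r<2}\cG_r$ for which \textup{(N)} holds.
\end{enumerate}
\end{proposition}

In this range the index $\frac43$ in (i) is therefore optimal, and the best index in (ii) lies between $2$ and $4$. We do not determine the latter, and we have no explicit criterion for inhomogeneous $G\in\cG_4\setminus\cG_{4/3}$, although the dichotomy holds there too. As in \cite{RS}, our solutions are not claimed to satisfy an energy inequality.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} introduces solutions and the linear problem. Section \ref{sec:ci} contains the convex integration, and Section \ref{sec:non} the necessary conditions on the noise. Theorem \ref{main} is proved in Section \ref{sec:main}. The appendices contain the construction of solutions to the linear problem (\ref{app:lin}), the proof of Proposition \ref{examples} (\ref{app:ex}) and the building blocks (\ref{app:jets}).

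\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We equip $\T^3=(\R/2\pi\mathbb Z)^3$ with the normalized Lebesgue measure and write $\|\cdot\|_p$ for the norm of $L^p(\T^3)$. The space $H^s$ consists of the mean-free, divergence-free fields with $\|\Lambda^sf\|_2<\infty$, and $L^2_\sigma=H^0$. The Leray projection $\PP$ and the operators $\Lambda^s$, $\Delta^{-1}$ annihilate constants. For matrices, $(\divv F)_i=\sum_j\partial_jF_{ij}$. We put $f\odot g:=f\otimes g+g\otimes f$. The following variant of the inverse divergence of \cite{DLS13},
\[
(\cR f)_{ij}:=\partial_i\Delta^{-1}f_j+\partial_j\Delta^{-1}f_i-\delta_{ij}\divv\Delta^{-1}f,
\]
is a Fourier multiplier of order $-1$ with symmetric values, and $\divv\cR f=f-\int f$. The norm $\|\cdot\|_{C^1}$ is taken in $(t,x)\in\R\times\T^3$.

The Littlewood--Paley blocks $\Delta_n$, $n\ge0$, have symbols $\varpi(2^{-n}k)$, where $\varpi\in C_c^\infty(\R^3\setminus\{0\})$ is radial and $\sum_{n\ge0}\varpi(2^{-n}k)=1$ for $|k|\ge1$. We denote by $\tilde\Delta_n$ blocks of the same form with $\tilde\Delta_n\Delta_n=\Delta_n$. For Lorentz spaces and real interpolation we refer to \cite{BL}.

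\subsection{Setting and Framework}
Probability spaces are complete and filtrations satisfy the usual conditions.

\begin{definition}\label{def:sol}
A \emph{martingale solution} with initial condition $u_0\in L^2_\sigma$ consists of a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\bP)$, a $GG^*$-Wiener process $B$ with respect to $(\mathcal F_t)$, and an adapted process $u$ with paths in $C(\R_+,H^{-s_0})$, such that $\E\int_0^T\|u\|_2^2dt<\infty$ for all $T$ and, almost surely,
\begin{equation}\label{sol}
u(t)-u_0+\int_0^t\big(\Lambda^{2\alpha}u+\PP\divv(u\otimes u)\big)dt'=B(t),\qquad t\ge0.
\end{equation}
It is \emph{probabilistically strong} if $u$ is adapted to the normal filtration $(\mathcal F^B_t)$ of $B$.
\end{definition}

\subsection{Decomposition of \eqref{NS} and treatment of the linear problem}
The role usually played by the stochastic convolution is taken over by the following objects.

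\begin{definition}
A \emph{subsolution} with initial condition $u_0\in L^2_\sigma$ is a pair $(z,F)$ of progressively measurable processes on a space as in Definition \ref{def:sol}, where $z$ has paths in $C(\R_+,H^{-s_0})$ and $F$ is a field of symmetric matrices, such that $\E\int_0^T(\|z\|_2^2+\|F\|_1)dt<\infty$ for all $T$ and
\begin{equation}\label{sub}
z(t)-u_0+\int_0^t\big(\Lambda^{2\alpha}z+\PP\divv F\big)dt'=B(t),\qquad t\ge0.
\end{equation}
\end{definition}

It suffices to verify \eqref{sub} for almost every $(t,\omega)$, since the equation then provides a continuous version of $z$.

\begin{lemma}\label{lem:strong}
If there is a subsolution for one initial condition, then there is an $(\mathcal F_t^B)$-adapted subsolution for every $u_0\in L^2_\sigma$.
\end{lemma}
\begin{proof}
Let $(z,F)$ be a subsolution. Its conditional expectation $(\bar z,\bar F)$ given $\mathcal F^B_\infty$ satisfies the linear equation \eqref{sub}, and has the required integrability by Jensen's inequality. The increments of $B$ after time $t$ are independent of $\mathcal F_t$. Hence $\E[X|\mathcal F^B_\infty]=\E[X|\mathcal F^B_t]$ for integrable $\mathcal F_t$-measurable $X$, and $(\bar z,\bar F)$ has an $(\mathcal F_t^B)$-progressive version. Finally, add $e^{-t\Lambda^{2\alpha}}(u_0-z(0))$ to $\bar z$.
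\end{proof}

Part (iv) of Theorem \ref{main} needs a quantitative notion. We call a process $f$ with paths in $C(\R_+,L^p)$ \emph{$L^p$-regular} if there is $\kappa\in(0,1]$ and, for every $T$, a random variable $M_T\ge1$ with finite moments of all orders such that
\begin{equation}\label{reg}
\|f(t)\|_p\le M_T,\qquad\|f(t,\cdot+y)-f(t')\|_p\le\frac{M_T}{t'}\,(t-t'+|y|)^\kappa
\end{equation}
for $0<t'\le t\le T$ and $|y|\le1$. Sums of $L^p$-regular processes are $L^p$-regular, and products of $L^2$-regular processes are $L^1$-regular. A subsolution is \emph{regular} if $z$ is $L^2$-regular, $F$ is $L^1$-regular, $F(0)=u_0\otimes u_0$, and $z$ satisfies \eqref{moments} for some $\gamma>0$. The next proposition is proved in Appendix \ref{app:lin}.

\begin{proposition}\label{prop:lin}
\begin{enumerate}[label=(\alph*)]
\item If $G\in\cG_{4/3}$, then a subsolution exists.
\item If $\Tr[(-\Delta)^{-s}GG^*]<\infty$ for some $s<\ba$, then for every $u_0\in L^2_\sigma$ there is a regular $(\mathcal F^B_t)$-adapted subsolution.
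\end{enumerate}
\end{proposition}

Given a subsolution, put $R:=z\otimes z-F$. Then $u=z+v$ solves \eqref{sol} if and only if
\begin{equation}\label{veq}
\partial_tv+\Lambda^{2\alpha}v+\PP\divv(v\otimes v+v\odot z+R)=0,\qquad v(0)=0.
\end{equation}

\begin{theorem}\label{thm:ci}
Let $\alpha\in(0,\frac54)$ and let $(z,F)$ be a subsolution. On the same filtered space there is a martingale solution $u$ such that, almost surely,
\begin{equation}\label{close}
\|u(t)-z(t)\|_1\le t^3,\qquad t\ge0.
\end{equation}
If $(z,F)$ is regular, then $u$ can be chosen with paths in $C(\R_+,L^2_\sigma)$ and such that \eqref{moments} holds for some $\gamma\in(0,1)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:ci} by convex integration}\label{sec:ci}
We use the intermittent jets of \cite{BCV}. As in \cite{CDZ}, convergence is measured in expectation and no stopping times are needed. As in \cite{LZ}, the random data are truncated, so that each stage obeys deterministic bounds. Since $z$ and $R$ may have no regularity beyond $L^2$ and $L^1$, we give the whole argument.

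Fix a mollifier $\varphi_\ell\ge0$ on $\R\times\R^3$ at scale $\ell$, supported in $(0,\ell)\times\{|x|<\ell\}$. Convolution with $\varphi_\ell$ preserves adaptedness. Fix also a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{Main iteration}

\begin{proposition}[Main iteration]\label{prop:step}
There are $b,C_*,K_*\ge1$, depending only on $\alpha$, with the following property. Let $K\ge K_*$ and $t_0\ge0$. Let $S$ be an adapted symmetric matrix field on $\R\times\T^3$ which vanishes for $t\le t_0$ and satisfies $\|S\|_{C^1}\le K$ for all $\omega$. Then there are an adapted, smooth, mean-free and divergence-free field $w$ and an adapted symmetric matrix field $Q$, both vanishing for $t\le t_0$, such that
\begin{equation}\label{stepeq}
\partial_tw+\Lambda^{2\alpha}w+\PP\divv(w\otimes w+S)=\PP\divv Q
\end{equation}
and, for all $t$ and $\omega$,
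\begin{align}
\|w(t)\|_2^2&\le C_*\|S(t)\|_1+K^{-2},\label{A1}\\
\|w(t)\|_1+\|Q(t)\|_1&\le K^{-2},\label{A2}\\
\|w\|_{C^1}+\|Q\|_{C^1}&\le K^b.\label{A3}
\end{align}
\end{proposition}

Before proving this, we deduce Theorem \ref{thm:ci} from it.

\subsubsection*{Construction of $v$}
Extend $z$ and $R$ by zero to negative times and define
\[
J_\ell f:=\varphi_\ell*\Big(\min\big\{1,(\ell\|f(t)\|_1)^{-1}\big\}f\Big).
\]
Then $|J_\ell f|\lesssim\ell^{-4}$ and $\|J_\ell f\|_{C^1}\lesssim\ell^{-5}$. In the regular case let $\kappa$ be an exponent in \eqref{reg} for both $z$ and $R$. Otherwise let $\kappa=1$. Let $(\ell_q)_{q\ge1}$ be a deterministic sequence with $\ell_1$ sufficiently small and $0<\ell_{q+1}\le\ell_q^{3b+2}$. Set
\[
L_q:=\ell_q^{-6},\qquad t_q:=\ell_q^{\kappa/2},\qquad z_q:=J_{\ell_q}z,\qquad R_q:=\chi(t/t_q)J_{\ell_q}R,
\]
and $z_0=R_0=0$. Then $\|z_q\|_{C^1}+\|R_q\|_{C^1}\le L_q$, $2\ell_q\le t_q$ and $2t_{q+1}\le t_q$.

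Starting from $v_0=Q_0=0$, we construct adapted pairs $(v_q,Q_q)$, $q\ge1$, which vanish for $t\le t_q$ and satisfy $\|v_q\|_{C^1}+\|Q_q\|_{C^1}\le L_{q+1}$ and
\begin{equation}\label{NSR}
\partial_tv_q+\Lambda^{2\alpha}v_q+\PP\divv(v_q\otimes v_q+v_q\odot z_q+R_q)=\PP\divv Q_q.
\end{equation}
Given stage $q-1$, the field
\[
S_q:=Q_{q-1}+R_q-R_{q-1}+v_{q-1}\odot(z_q-z_{q-1})
\]
vanishes for $t\le t_q$, and $\|S_q\|_{C^1}\lesssim L_q^2$. Proposition \ref{prop:step} with $K=L_q^3$ and $t_0=t_q$ gives a pair $(w_q,Q_q')$. Put
\[
v_q:=v_{q-1}+w_q,\qquad Q_q:=Q_q'+w_q\odot(v_{q-1}+z_q).
\]
Adding \eqref{stepeq} to \eqref{NSR} at stage $q-1$ yields \eqref{NSR} at stage $q$. By \eqref{A3}, $\|v_q\|_{C^1}+\|Q_q\|_{C^1}\le CL_q^{3b+1}\le L_{q+1}$, which closes the induction. By \eqref{A2} and \eqref{A1},
\begin{gather}
\|w_q(t)\|_1\le\ell_q^{36},\qquad\|Q_q(t)\|_1\le CL_q^{-5}\le\ell_q,\label{small}\\
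\|w_q(t)\|_2^2\lesssim\ell_{q-1}+\|(R_q-R_{q-1})(t)\|_1+\|v_{q-1}(t)\|_2\|(z_q-z_{q-1})(t)\|_2,\qquad q\ge2.\label{energy}
\end{gather}
By \eqref{small}, $v_q$ converges in $L^1$, uniformly in $(t,\omega)$, to an adapted process $v$. Since $w_q(t)=0$ for $t\le\ell_q$,
\begin{equation}\label{vsmall}
\|v(t)\|_1\le\sum_{q:\,\ell_q<t}\ell_q^{36}\le t^3.
\end{equation}

\subsubsection*{Proof of Theorem \ref{thm:ci}}
Write $X^p_T=L^p(\Omega\times(0,T)\times\T^3)$. By dominated convergence and continuity of translations, $J_\ell z\to z$ in $X^2_T$ and $\chi(t\ell^{-\kappa/2})J_\ell R\to R$ in $X^1_T$ as $\ell\to0$. Choose $\ell_q$ so small that
\[
\|z_q-z\|_{X^2_q}+\|R_q-R\|_{X^1_q}\le4^{-q}.
\]
For $q>T+1$, \eqref{energy} gives $\|w_q\|_{X^2_T}\le C_T2^{-q}(1+\|v_{q-1}\|_{X^2_T})$. As $\prod_q(1+C_T2^{-q})<\infty$, the sequence $v_q$ is bounded in $X^2_T$, and hence converges there. We may therefore pass to the limit in \eqref{NSR} and obtain \eqref{veq}. So $u=z+v$ is a martingale solution, and \eqref{close} is \eqref{vsmall}.

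Now let $(z,F)$ be regular, so that $R$ is $L^1$-regular and $R(0)=0$. This time we take $\ell_{q+1}=\ell_q^{3b+2}$. Fix $T$ and let $M$ be a common constant in \eqref{reg} for $z$ and $R$. For $t\in[t_q,T]$, truncation causes an error of at most $\ell_qM^2$ and mollification an error of at most $CMt_q^{-1}\ell_q^\kappa$. Hence
\[
\one_{\{t\ge t_q\}}\|z_q(t)-z(t)\|_2+\|R_q(t)-\chi(t/t_q)R(t)\|_1\lesssim M^2t_q,\qquad t\le T.
\]
Since $v_{q-1}$ vanishes for $t\le t_{q-1}$, \eqref{energy} becomes
\begin{equation}\label{energy2}
\|w_q(t)\|_2^2\lesssim M^2t_{q-1}\big(1+\|v_{q-1}(t)\|_2\big)+\one_{(t_q,2t_{q-1})}(t)\|R(t)\|_1,\qquad q\ge2.
\end{equation}
Each $t$ lies in at most two of the intervals $(t_q,2t_{q-1})$, and $w_1$ is bounded by a deterministic constant. Thus $V_n:=\sup_{t\le T}\sum_{q\le n}\|w_q(t)\|_2$ satisfies $V_n\lesssim M(1+V_n)^{1/2}$, that is, $V_n\lesssim M^2$. Inserting this into \eqref{energy2} we find
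\[
\sup_{t\le T}\sum_{q>n}\|w_q(t)\|_2\lesssim M^2t_n^{1/2}+\sup_{t\le2t_n}\|R(t)\|_1^{1/2}\longrightarrow0\qquad(n\to\infty).
\]
So $v_q\to v$ in $C([0,T],L^2_\sigma)$, the limit solves \eqref{veq}, and $\sup_{t\le T}\|v(t)\|_2\lesssim M^2$. Finally, \eqref{energy2} gives $\|w_q\|_{L^2(0,T;L^2)}\lesssim M^2t_{q-1}^{1/2}$, while $\|w_q\|_{C^1}\le L_q^{3b}=t_{q-1}^{-C}$ with $C=C(b,\kappa)$. By interpolation, $\sum_q\|w_q\|_{L^2(0,T;H^\gamma)}\lesssim M^2$ for small $\gamma=\gamma(b,\kappa)>0$. This proves \eqref{moments}.\qed

\subsection{Proof of the main iteration}

\subsubsection{Choice of parameters}\label{sec:par}
Since $\ba<\frac54$, we can fix $\ve\in(0,\frac12)$ with
\begin{equation}\label{eps}
(2\ba-1)(1+\ve)+\ve\le\tfrac32.
\end{equation}
For a large $\lambda$, to be chosen at the end, let
\[
\sigma:=\lceil\lambda^\ve\rceil,\qquad\mu:=\lambda^{3/2},\qquad D:=\lambda^{3-\ve}.
\]
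Define $p=p(\ve)\in(1,2)$ by $D^{1-1/p}=\lambda^{\ve/4}$, so that $D^{1/2-1/p}=\lambda^{-3/2+3\ve/4}$. We write $X\lesssim_KY$ if $X\le CK^CY$ with $C$ depending only on $\alpha$. The set $\Xi$, the linear forms $\gamma_\xi$ and the functions $\psi_\xi,\phi_\xi,V_\xi,h_\xi$ are those of Appendix \ref{app:jets}.

\subsubsection{Mollification}
Let $\ell:=K^{-4}$, $S_\ell:=\varphi_\ell*S$ and $\chi_\ell(t):=\chi((t-t_0)/\ell)$. Since $|S|\lesssim K\ell$ for $t\le t_0+2\ell$,
\begin{equation}\label{moll}
|S-S_\ell|+|S-\chi_\ell^2S_\ell|\lesssim K^{-3}.
\end{equation}

\subsubsection{Construction of $w$}
Choose $C_0$ such that $|\gamma_\xi(A)|\le\frac12C_0|A|$ for all $\xi$ and $A$, and set
\[
\rho:=C_0(K^{-6}+|S_\ell|^2)^{1/2},\qquad a_\xi:=\chi_\ell\,\big(\rho-\gamma_\xi(S_\ell)\big)^{1/2}.
\]
As $\rho-\gamma_\xi(S_\ell)\gtrsim K^{-3}$, each derivative of $a_\xi$ of fixed order is $\lesssim_K1$. By \eqref{geom},
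\begin{equation}\label{cancel}
\sum_{\xi\in\Xi}a_\xi^2\,\xi\otimes\xi=\chi_\ell^2(4\rho\,\Id-S_\ell).
\end{equation}
Define
\[
\Pi:=\sum_\xi a_\xi\psi_\xi V_\xi,\qquad w^{(t)}:=-\mu^{-1}\PP\sum_\xi a_\xi^2h_\xi\,\xi,\qquad w:=\divv\Pi+w^{(t)}.
\]
The matrix $\Pi$ is antisymmetric, so $w$ is divergence-free. It is also smooth, mean-free and adapted, and it vanishes for $t\le t_0$. By \eqref{jetid}, $\divv\Pi=w^{(p)}+w^{(c)}$ with
\[
w^{(p)}:=\sum_\xi a_\xi\psi_\xi\phi_\xi\,\xi,\qquad w^{(c)}:=\sum_\xi V_\xi\nabla(a_\xi\psi_\xi).
\]

\subsubsection{Estimates for $w$}
We use \eqref{jetest} and $\mu^{-1}D^{1/2}=\lambda^{-\ve/2}$. Uniformly in $t$, and for $j=0,1,2$,
\begin{gather}
\|w^{(p)}\|_2\lesssim_K1,\qquad\|w^{(c)}\|_2+\|w^{(t)}\|_2\lesssim_K\lambda^{-\ve/2},\label{w2}\\
\|w\|_{W^{j,p}}\lesssim_K\lambda^{j(1+\ve)-\frac32+\frac{3\ve}4},\qquad\|\partial_t\Pi\|_p\lesssim_K\mu\lambda^{-\ve}D^{\frac12-\frac1p}=\lambda^{-\ve/4}.\label{wp}
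\end{gather}
The $\phi_\xi$ have disjoint supports, so $|w^{(p)}|^2=2\sum_\xi a_\xi^2h_\xi$. By \eqref{jetH}, $|\int a_\xi^2(h_\xi-1)|=|\int H_\xi\cdot\nabla a_\xi^2|\lesssim_K\lambda^{-3\ve/4}$. Moreover $a_\xi^2\lesssim|S|+K^{-3}$ by \eqref{moll}. Together with \eqref{w2} this gives
\begin{equation}\label{wenergy}
\|w(t)\|_2^2\lesssim\|S(t)\|_1+K^{-3}+K^C\lambda^{-\ve/4}.
\end{equation}

\subsubsection{Definition of $Q$}
By the disjointness of the supports, \eqref{cancel} and the identity $\xi\cdot\nabla h_\xi=\mu^{-1}\partial_th_\xi$,
\[
\partial_tw^{(t)}+\PP\divv\big(w^{(p)}\otimes w^{(p)}+\chi_\ell^2S_\ell\big)=\PP f,\qquad f:=\sum_\xi\Big((h_\xi-1)\,\xi\cdot\nabla a_\xi^2-\mu^{-1}h_\xi\,\partial_ta_\xi^2\Big)\xi.
\]
Therefore \eqref{stepeq} holds with
\[
Q:=\cR\divv\partial_t\Pi+\cR\Lambda^{2\alpha}w+\big(w\otimes w-w^{(p)}\otimes w^{(p)}\big)+\cR f+\big(S-\chi_\ell^2S_\ell\big).
\]
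This field is symmetric and adapted, and it vanishes for $t\le t_0$.

\subsubsection{Estimates for $Q$}
The operators $\cR$ and $\cR\partial_i$ are bounded on $L^p$. By \eqref{wp} and \eqref{w2}, the first and third terms of $Q$ are $\lesssim_K\lambda^{-\ve/4}$ in $L^1$. For the second, interpolation in \eqref{wp} and \eqref{eps} give
\[
\|\cR\Lambda^{2\alpha}w\|_p\lesssim\|\Lambda^{2\ba-1}w\|_p\lesssim_K\lambda^{(2\ba-1)(1+\ve)-\frac32+\frac{3\ve}4}\le\lambda^{-\ve/4}.
\]
For the fourth we write $(h_\xi-1)g=\divv(gH_\xi)-H_\xi\cdot\nabla g$ with $g=\xi\cdot\nabla a_\xi^2$, and obtain from \eqref{jetH}
\[
\|\cR f\|_p\lesssim_K\sum_\xi\big(\|H_\xi\|_p+\mu^{-1}\|h_\xi\|_p\big)\lesssim\lambda^{-3\ve/4}.
\]
With \eqref{moll} and \eqref{wp} we conclude that $\|w(t)\|_1+\|Q(t)\|_1\lesssim K^{-3}+K^C\lambda^{-\ve/4}$. Choose $\lambda:=K^{4(C+3)/\ve}$, where $C$ is the larger of the exponents here and in \eqref{wenergy}. Then \eqref{A1} and \eqref{A2} hold for $K\ge K_*$. Apart from the summand $S$, the fields $w$ and $Q$ are formed by products and Fourier multipliers of finite order from functions whose derivatives of each fixed order are bounded by a power of $K$. Hence \eqref{A3} follows from the Sobolev embedding. This proves Proposition \ref{prop:step}.\qed

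\section{Necessary conditions on the noise}\label{sec:non}

\begin{theorem}\label{thm:non}
Suppose that \textup{(E$^+$)} fails. Then $G\in\cG_4$. If the noise is homogeneous, then \eqref{sharp} holds.
\end{theorem}

For $m,n\ge0$ put
\[
s_n(x)^2:=\sum_j|\Delta_ng_j(x)|^2,\qquad\cN_m:=\{n\ge0:2^{(2\alpha-1)n}\le4^m\},\qquad\Sigma_m:=\Big(\sum_{n\in\cN_m}2^{-n}s_n^2\Big)^{1/2}.
\]
For $\alpha\le\frac12$, the set $\cN_m$ contains every $n$. The main step is the next lemma. In its proof, the frequency $2^n$ is observed on the time scale $4^{-m}2^{-n}$.

\begin{lemma}\label{lem:key}
If \textup{(E$^+$)} fails, then there are $m_0$ and functions $y_m,\zeta_m\ge0$ on $\T^3$, $m\ge m_0$, with
\begin{equation}\label{key}
\Sigma_m\le2^my_m+2^{-m}\zeta_m\ \text{ a.e.},\qquad\sum_m\|y_m\|_2^2<\infty,\qquad\sup_m\sup_{r>0}\,r\,|\{\zeta_m>r\}|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
There are a bounded interval $J$ with rational endpoints and an integer $M$ such that the set $A$ of those $\omega$ which admit a solution with $\|u\|_{L^2(J,L^2)}\le M$ is not negligible. The set of such pairs $(\omega,u)$ is described by countably many conditions which are measurable in $\omega$ and continuous in $u$, so it is product measurable. Over a complete probability space, a product measurable set with fibres in a Polish space has a measurable projection and a measurable selection \cite[Theorems III.22 and III.23]{CV}. Thus $\bP(A)>0$, and we may choose $u$ measurably in $\omega\in A$. We extend $u$ by zero outside $J$.

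Let $J'$ be the middle third of $J$, choose $m_0\ge0$ with $4^{-m_0}<|J'|$, and let $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta^2=1$. For $m\ge m_0$, $n\in\cN_m$ and $\nu=\nu_{m,n}:=4^m2^n$, define
\begin{align*}
X_{m,n}(t)&:=\int\vartheta(\nu(t-t'))\,d\Delta_nB(t'),\\
Y_{m,n}(t)&:=\int\big[\nu\vartheta'(\nu(t-t'))+\vartheta(\nu(t-t'))\Lambda^{2\alpha}\big]\Delta_nu(t')\,dt',\\
Z_{m,n}(t)&:=\int\nu\vartheta(\nu(t-t'))\,2^{-n}\Delta_n\PP\divv(u\otimes u)(t')\,dt'.
\end{align*}
We write $X_m=(X_{m,n})_{n\in\cN_m}$, likewise $Y_m$ and $Z_m$, and use $|\cdot|$ for the $\ell^2$-norm. Testing the equation and using It\^o's isometry, we get for $t\in J'$
\begin{equation}\label{XYZ}
X_m=Y_m+4^{-m}Z_m\ \text{ on }A,\qquad\E|X_m(t,x)|^2=4^{-m}\Sigma_m(x)^2.
\end{equation}

\emph{Estimate on $Y_m$.} The map $u\mapsto Y_{m,n}$ has the space-time symbol $\nu^{-1}(i\tau+|k|^{2\alpha})\hat\vartheta(\tau/\nu)\varpi(2^{-n}k)$. For fixed $n$, the admissible values of $\nu$ form a geometric sequence with $\nu\ge2^{2\alpha n}$. The sum of the squared moduli of these symbols over all $m$ and $n\in\cN_m$ is therefore bounded. By Plancherel's theorem,
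\begin{equation}\label{Yest}
\sum_m\int_{\R\times\T^3}|Y_m|^2\lesssim M^2.
\end{equation}

\emph{Estimate on $Z_m$.} If $\mathsf k$ is a Schwartz function on $\R^4$ with integral zero, then $f\mapsto(\sum_n|2^{4n}\mathsf k(2^n\cdot)*f|^2)^{1/2}$ is of weak type $(1,1)$ on $\R^4$ \cite[Theorem 6.1.2]{Gr}. The same holds on $\R\times\T^3$: keep finitely many $n$, apply the estimate to $f\one_{\{|x|\le L\}}$, divide by $L^3$ and let $L\to\infty$. In the time variable $4^mt$, the components of $Z_{m,n}$ are sums of such convolutions of the entries of $u\otimes u$, with kernels $\mathsf k$ independent of $m$ and $n$. The weak-type bound is invariant under dilations of time. Hence
\begin{equation}\label{Zest}
|\{(t,x):|Z_m|>r\}|\lesssim M^2/r,\qquad r>0,
\end{equation}
uniformly in $m$.

\emph{Estimate on $X_m$.} For a centred Gaussian vector $X$ whose covariance has eigenvalues $\sigma_i^2$,
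\begin{equation}\label{ball}
\bP(|X|\le r)\le e^{1/2}\,\E e^{-|X|^2/(2r^2)}=e^{1/2}\prod_i(1+\sigma_i^2r^{-2})^{-1/2}\le\frac{2r}{(\E|X|^2)^{1/2}}.
\end{equation}
By taking finite sections, this bound extends to Gaussian sequences, also when $\E|X|^2=\infty$.

Let $\mathsf m$ be the normalized restriction of $dt\otimes\bP$ to $J'\times A$, and define the deterministic functions
\[
y_m(x):=\Big(\int|Y_m(\cdot,x)|^2d\mathsf m\Big)^{1/2},\qquad\zeta_m(x):=\inf\big\{r\ge0:\mathsf m(|Z_m(\cdot,x)|>r)\le\tfrac14\big\}.
\]
By \eqref{Yest}, $\sum_m\|y_m\|_2^2<\infty$. By Fubini's theorem and \eqref{Zest}, $|\{\zeta_m>r\}|\le4(\mathsf m\otimes dx)(|Z_m|>r)\lesssim1/r$. Now fix $x$ and let $r=2y_m(x)+4^{-m}\zeta_m(x)$. Chebyshev's inequality, \eqref{XYZ} and \eqref{ball} give
\[
\frac12\le\mathsf m\big(|X_m(\cdot,x)|\le r\big)\le\frac{2r}{\bP(A)\,2^{-m}\Sigma_m(x)}.
\]
This is \eqref{key}, after multiplying $y_m$ and $\zeta_m$ by $8/\bP(A)$.
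\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose first that the noise is homogeneous. Then $s_n(x)^2=\E|\Delta_nB(1,x)|^2$ does not depend on $x$, and neither does $\Sigma_m$. Evaluating \eqref{key} at a point where $y_m\le2\|y_m\|_2$ and $\zeta_m\le C$, we obtain $\sum_{m\ge m_0}4^{-m}\Sigma_m^2<\infty$. Exchanging the order of summation shows that this sum is comparable to $\sum_n2^{-2\ba n}s_n^2$, and hence to the trace in \eqref{sharp}.

In the general case, set for $m\ge m_0$
\[
b_m:=\sum_{i\ge m_0}2^{-|i-m|/2}\big(\|y_i\|_2+2^{-i}\big),\qquad r_m:=8^mb_m^2,\qquad O_m:=\{\Sigma_m>r_m\}.
\]
Then $\sum_mb_m^2<\infty$, $b_m\ge\|y_m\|_2$ and $\frac12\le b_{m+1}^2/b_m^2\le2$. From \eqref{key} we get
\begin{gather}
|O_m|\lesssim4^mb_m^2r_m^{-2}+2^{-m}r_m^{-1}\lesssim16^{-m}b_m^{-2},\label{Om}\\
\int\min\{\Sigma_m,r_m\}^2\lesssim4^mb_m^2+2^{-m}r_m\lesssim4^mb_m^2.\label{Omc}
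\end{gather}
We split $\Delta_ng_j=f^1_{n,j}+f^2_{n,j}$ as follows. For $n\in\cN_{m_0}$ let $f^1_{n,j}:=0$. For $n\in\cN_m\setminus\cN_{m-1}$ with $m>m_0$ let $f^1_{n,j}:=\one_{\T^3\setminus O_m}\Delta_ng_j$. For $i=1,2$, let $G_i$ send the $j$-th basis vector to $\sum_n\PP\tilde\Delta_nf^i_{n,j}$. Then $G=G_1+G_2$.

If $n\notin\cN_{m-1}$, then $2^{-2\alpha n}\le4^{1-m}2^{-n}$. So \eqref{Omc} yields
\[
\Tr[(-\Delta)^{-\alpha}G_1G_1^*]\lesssim\sum_{n,j}2^{-2\alpha n}\|f^1_{n,j}\|_2^2\lesssim\sum_m4^{-m}\int_{\T^3\setminus O_m}\Sigma_m^2\lesssim\sum_mb_m^2<\infty.
\]
Next let $\Sigma':=(\sum_{n,j}2^{-n}|f^2_{n,j}|^2)^{1/2}$. Outside $\bigcup_{i\ge m}O_i$ only indices $n\in\cN_m$ contribute, so there $\Sigma'\le\Sigma_m\le r_m$. By \eqref{Om}, $|\{\Sigma'>r_m\}|\lesssim16^{-m}b_m^{-2}$. Since $4\le r_{m+1}/r_m\le16$ and $8^4=16^3$,
\[
\|\Sigma'\|_{L^{4/3,4}}^4\lesssim\int_0^\infty r^3|\{\Sigma'>r\}|^3dr\lesssim r_{m_0}^4+\sum_mr_m^4\,16^{-3m}b_m^{-6}=r_{m_0}^4+\sum_mb_m^2<\infty.
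\]
By the Hilbert-space-valued Littlewood--Paley theorem, the map $(h_{n,j})\mapsto(\sum_n2^{n/2}\Lambda^{-1/2}\PP\tilde\Delta_nh_{n,j})_j$ is bounded from $L^p(\ell^2_{n,j})$ to $L^p(\ell^2_j)$ for $1<p<\infty$. By real interpolation it is bounded between the corresponding $L^{4/3,4}$-spaces. Applying it to $h_{n,j}=2^{-n/2}f^2_{n,j}$ shows that $\varrho_{G_2}\in L^{4/3,4}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proposition}\label{prop:N}
If a subsolution exists, then \textup{(N)} holds.
\end{proposition}
\begin{proof}
Given $u_0$, take an $(\mathcal F^B_t)$-adapted subsolution $(z,F)$ from Lemma \ref{lem:strong}. The field $e(x):=(\cos x_3,\sin x_3,0)\in L^2_\sigma$ satisfies $|e|=1$ and $\Lambda^{2\alpha}e=e$. For $\theta\in\R$, the pair
\begin{equation}\label{shift}
z^\theta:=z+\theta t^2e,\qquad F^\theta:=F-\theta(2t+t^2)\cR e
\end{equation}
is again a subsolution with initial condition $u_0$. Let $u^\theta$ be the probabilistically strong solution given by Theorem \ref{thm:ci}. By \eqref{close}, almost surely
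\[
\langle u^\theta(t),e\rangle_{L^2}-\langle u^{\theta'}(t),e\rangle_{L^2}\ge(\theta-\theta')t^2-2t^3.
\]
For $\theta>\theta'$ and $0<t<(\theta-\theta')/2$, the right-hand side is a positive constant. Hence $u^\theta(t)$ and $u^{\theta'}(t)$ have different laws for all such $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (E) and (N) exclude each other. If $u$ is a martingale solution, then $(u,u\otimes u)$ is a subsolution, and (N) holds by Proposition \ref{prop:N}. This proves the dichotomy.

Part (i) follows from Propositions \ref{prop:lin}(a) and \ref{prop:N}, and part (ii) from Theorem \ref{thm:non}. Condition \eqref{sharp} implies $G\in\cG_{4/3}$: take $G_1=G$ if $\alpha\ge\frac12$, and otherwise $G_2=G$, noting that $\|\varrho_G\|_2^2=\Tr[(-\Delta)^{-1/2}GG^*]$. So (iii) follows from (i) and Theorem \ref{thm:non}.

For the first assertion of (iv), repeat the proof of Proposition \ref{prop:N} with the regular subsolution of Proposition \ref{prop:lin}(b). The pairs \eqref{shift} are regular with the same exponents, so the second part of Theorem \ref{thm:ci} applies.

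Conversely, let the noise be homogeneous and let $u$ be a martingale solution satisfying \eqref{moments}. From $\|u(\cdot+y)-u\|_2\lesssim|y|^\gamma\|u\|_{H^\gamma}$ we get
\[
\|\Delta_nu\|_2+\|\Delta_n(u\otimes u)\|_1\lesssim2^{-\gamma n}\big(1+\|u\|_{H^\gamma}^2\big).
\]
Apply $\Delta_n$ to the increment of \eqref{sol} over $[t,t+h]$, where $h=2^{-2\ba n}$, and take $\E\int_0^1\|\cdot\|_1dt$. The Gaussian right-hand side contributes a quantity comparable to $h^{1/2}s_n$. Therefore
\[
2^{-\ba n}s_n\lesssim(1+h2^{2\alpha n}+h2^n)\,2^{-\gamma n}\lesssim2^{-\gamma n},
\]
and $\Tr[(-\Delta)^{-s}GG^*]<\infty$ for every $s>\ba-\gamma$.
\end{proof}

\appendix

\section{Construction of subsolutions}\label{app:lin}
We first remove the dissipation. Suppose that $y$ and $F$ are progressively measurable, with the values and integrability required of a subsolution, and that for almost every $(t,\omega)$
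\begin{equation}\label{inviscid}
y(t)+\int_0^t\PP\divv F\,dt'=B(t).
\end{equation}
Put $z(t):=y(t)-\int_0^t\Lambda^{2\alpha}e^{-(t-t')\Lambda^{2\alpha}}y(t')dt'$. Then $z+\int_0^\cdot\Lambda^{2\alpha}z\,dt'=y$. Young's inequality for each Fourier mode gives $\|z\|_{L^2(0,T;L^2)}\le2\|y\|_{L^2(0,T;L^2)}$. Hence $(z,F)$ is a subsolution with initial condition zero.

We use the orthonormal basis of periodized Meyer wavelets. Each dyadic cube $I\subseteq\T^3$, of measure $|I|=\ell_I^3$, carries a family $\Psi_I$ of $21$ vector-valued wavelets. A mean-free distribution has the expansion $f=\sum_If_I\cdot\Psi_I$ with $f_I\in\R^{21}$. Let
\[
\mathcal S_sf:=\Big(\sum_I\ell_I^{2s}|f_I|^2|I|^{-1}\one_I\Big)^{1/2}.
\]
For $1\le p<\infty$, the quantity $\|\mathcal S_sf\|_p$ is equivalent to the Triebel--Lizorkin norm of $F^{-s}_{p,2}$, see \cite{FJ,Me}. Since $F^0_{p,2}=L^p$ for $1<p<\infty$, $F^0_{1,2}\subset L^1$ and $\cR$ has order $-1$,
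\begin{equation}\label{wavelet}
\|\mathcal S_{1/2}f\|_{4/3}\lesssim\|\Lambda^{-1/2}f\|_{4/3},\qquad\|\cR f\|_1\lesssim\|\mathcal S_1f\|_1.
\end{equation}
The choice of rates below is an explicit form of the Calder\'on product factorization of sequence spaces in \cite{FJ}.

\begin{proof}[Proof of Proposition \ref{prop:lin}(a)]
By linearity we may treat $G_1$ and $G_2$ separately, using the same $W_j$. If $G=G_1$, take $F=0$ and $z(t)=\int_0^te^{-(t-t')\Lambda^{2\alpha}}dB(t')$. Then $\E\|z(t)\|_2^2\le\frac12\Tr[(-\Delta)^{-\alpha}GG^*]$.

Now let $\varrho_G\in L^{4/3}$, and set
\[
d_I:=\ell_I|I|^{-1}\sum_j|(g_j)_I|^2,\qquad D_I:=1+\sum_{I'\supseteq I}d_{I'},\qquad D_\infty(x):=1+\sum_{I\ni x}d_I.
\]
The first inequality in \eqref{wavelet} extends to $\ell^2$-valued functions by the Kahane--Khintchine inequality. Therefore $\int D_\infty^{2/3}dx\lesssim1+\|\varrho_G\|_{4/3}^{4/3}<\infty$. We damp the wavelet coefficient $B_I$ of $B$ at the rate $\lambda_I:=D_I^{1/3}/\ell_I$, that is,
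\[
y_I(t):=\int_0^te^{-\lambda_I(t-t')}dB_I(t'),\qquad\text{so that}\qquad\E|y_I(t)|^2\le|I|\,d_ID_I^{-1/3}.
\]
We have $d_ID_I^{-1/3}\le\int_{D_I-d_I}^{D_I}r^{-1/3}dr$, and these integrals telescope along the cubes containing a given point. Hence
\[
\sum_I\E|y_I(t)|^2\le\int\sum_{I\ni x}d_ID_I^{-1/3}dx\le\frac32\int D_\infty^{2/3}dx.
\]
By \eqref{wavelet} and Jensen's inequality, for every finite family $\mathcal I$ of cubes,
\[
\E\Big\|\cR\sum_{I\in\mathcal I}\lambda_Iy_I(t)\cdot\Psi_I\Big\|_1\lesssim\int\Big(\sum_{I\in\mathcal I,\,I\ni x}d_ID_I^{1/3}\Big)^{1/2}dx,
\]
and the integrand is at most $D_\infty^{2/3}$. By dominated convergence, the series
\[
y:=\PP\sum_Iy_I\cdot\Psi_I,\qquad F:=\cR\sum_I\lambda_Iy_I\cdot\Psi_I
\]
converge in $L^2$ and $L^1$ of $\Omega\times(0,T)\times\T^3$, respectively. Summing the identities $y_I+\lambda_I\int_0^\cdot y_Idt'=B_I$ and applying $\PP$ gives \eqref{inviscid}.
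\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}(b)]
Let $A:=\Lambda^{2\alpha}+\Lambda$. Its symbol lies between $|k|^{2\ba}$ and $2|k|^{2\ba}$. Put $H(t):=e^{t^{1/8}\Delta}(u_0\otimes u_0-\cR\Lambda u_0)$ and
\[
z(t):=e^{-tA}u_0-\int_0^te^{-(t-t')A}\PP\divv H(t')\,dt'+\int_0^te^{-(t-t')A}dB(t')=:z^1+z^2+z^3.
\]
With $F:=H+\cR\Lambda z$, equation \eqref{sub} holds and $F(0)=u_0\otimes u_0$. We check regularity on $[0,T]$.

The function $H$ is continuous in $L^1$. The heat kernel bounds give $\|\partial_tH\|_1+\|\nabla H\|_1\lesssim t^{-1}$ and $\|H\|_{W^{2,2}}\lesssim t^{-7/32}$. So $H$ is $L^1$-regular and $z^2$ is bounded in $H^1$. Since $\|(e^{-hA}-1)f\|_2\lesssim h^{1/3}\|f\|_{H^1}$, we also have $z^2\in C^{1/3}([0,T],L^2)$. The function $z^1$ belongs to $C([0,T],L^2)\cap L^2(0,T;H^{1/2})$, and $\|\partial_tz^1\|_2+\|\nabla z^1\|_2\lesssim t^{-1}$. Finally, let $q_k=\sum_j|\hat g_j(k)|^2$. For $\delta\in(0,1)$, It\^o's isometry gives
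\[
\E\|z^3(t)-z^3(t')\|_{H^\delta}^2\lesssim\sum_{k\ne0}q_k|k|^{2\delta}\min\{|t-t'|,|k|^{-2\ba}\}\le|t-t'|^\delta\sum_{k\ne0}q_k|k|^{2\delta-2\ba(1-\delta)}.
\]
The last sum is finite for small $\delta$, because $s<\ba$. By Gaussianity and Kolmogorov's criterion, the norm of $z^3$ in $C^{\delta/4}([0,T],H^\delta)$ has finite moments of all orders. Thus $z$ is $L^2$-regular and satisfies \eqref{moments}. Since $\cR\Lambda$ is bounded on $L^2$ and commutes with translations, $F$ is $L^1$-regular.
\end{proof}

\section{Proof of Proposition \ref{examples}}\label{app:ex}
In the first example the pieces of the noise have disjoint supports, so the costs of damping them add up. In the second, the stresses which damp different pieces can be placed on a common thin set, where they add up only in $\ell^2$.

\begin{proof}[Proof of (a)]
Let $f\ne0$ be the curl of a smooth field supported in the unit ball. Take disjoint balls $O_i\subset\T^3$ with centres $x_i$ and radii $r_i=2^{-i}$, $i\ge1$, and put
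\[
f_i:=f\big((\cdot-x_i)/r_i\big),\qquad g_i:=i^{-3/4}r_i^{-11/4}f_i.
\]
As $\|g_i\|_1\lesssim r_i^{1/4}$, this defines a Hilbert--Schmidt operator into $H^{-3}$. For $1<p<\infty$ we have $\|f_i\|_p\lesssim r_i^{3/p}$ and $\|\Lambda^{-1}f_i\|_p\lesssim r_i^{1+3/p}$. By interpolation,
\[
\|\Lambda^{-1/2}g_i\|_p\lesssim i^{-3/4}\,8^{-i(1/p-3/4)}.
\]
Use this for one $p<\frac43$ and one $p>\frac43$. The $J$-method of real interpolation shows that $\varrho_G\le\sum_i|\Lambda^{-1/2}g_i|$ lies in $L^{4/3,r}$ whenever $(i^{-3/4})\in\ell^r$, that is, for all $r>\frac43$.

Suppose that $u$ is a martingale solution, and let $F:=u\otimes u+\cR\Lambda^{2\alpha}u$. Since $\alpha\le\frac12$, the numbers $c_i:=\E\int_0^2\int_{O_i}(|u|^2+|F|)$ are summable. By \eqref{sol},
\[
\langle B(t+h)-B(t),f_i\rangle=\langle u(t+h)-u(t),f_i\rangle-\int_t^{t+h}\langle F,\nabla f_i\rangle\,dt'.
\]
Take $h=i^{1/2}r_i^{5/2}\le1$ and apply $\E\int_0^1|\cdot|\,dt$. This gives
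\[
i^{-3/4}r_i^{1/4}h^{1/2}\lesssim r_i^{3/2}c_i^{1/2}+hr_i^{-1}c_i,\qquad\text{that is,}\qquad1\lesssim(ic_i)^{1/2}+ic_i.
\]
Hence $c_i\gtrsim1/i$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $a_m:=m^{-1/2}(\log(m+1))^{-2}$, and let $\eta$ be the $2\pi$-periodic function equal to $2$ on $[0,\pi)$ and to $0$ on $[\pi,2\pi)$. For powers of two $2\le N_1<N_2<\dots$, put
\[
\eta_m:=\prod_{i\le m}\eta(N_ix_2),\qquad f_m:=\eta_m\cos(N_mx_1)\,e_1,\qquad g_m:=a_m2^{-m/4}N_m^{1/2}\,\PP f_m.
\]
The function $\eta_m$ equals $2^m$ on a set of measure $2^{-m}$ and vanishes elsewhere. Since $N_m\ge2^m$, we have $\sum_m\|g_m\|_{H^{-3}}^2<\infty$. We choose the $N_m$ inductively so large that
\begin{equation}\label{Nm}
\big\|\cR\big((\eta_m-\eta_{m-1})N_i\cos(N_ix_1)e_1\big)\big\|_2\le2^{-m}\ \ (i<m),\qquad\sum_{|l-N_m|<N_m/2}|\hat\eta_m(l)|^2\ge|\hat\eta(1)|^2\,2^{m-2}.
\end{equation}
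This is possible. Indeed, as $N_m\to\infty$, the difference $\eta_m-\eta_{m-1}$ tends to zero weakly in $L^2$ and $\cR$ is compact. The sum tends to $|\hat\eta(1)|^2\|\eta_{m-1}\|_2^2$, as one sees by approximating $\eta_{m-1}$ with trigonometric polynomials, and $\hat\eta(1)\ne0$.

\emph{Existence of a subsolution.} Let $\lambda_m:=2^{m/2}N_m$, $y_m(t):=\int_0^te^{-\lambda_m(t-t')}dW_m(t')$ and $y:=\sum_my_mg_m$. By independence, $\E\|y(t)\|_2^2\le\sum_ma_m^2<\infty$. Moreover $\lambda_my_mg_m=c_m\PP(N_mf_m)$, where the $c_m(t)$ are independent and centred with $\E c_m(t)^2\le a_m^2$. For $2^{k-1}\le m<2^k$ we have
\[
N_mf_m=\divv\big(\eta_{2^k}\sin(N_mx_1)\,e_1\otimes e_1+T_m\big),\qquad T_m:=\cR\big((\eta_m-\eta_{2^k})N_m\cos(N_mx_1)e_1\big),
\]
and $\|T_m\|_2\le2^{-m}$ by \eqref{Nm}. Thus \eqref{inviscid} holds with
\[
F:=\sum_{k\ge1}\eta_{2^k}\sum_{2^{k-1}\le m<2^k}c_m\sin(N_mx_1)\,e_1\otimes e_1+\sum_mc_mT_m.
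\]
Since $\int\eta_{2^k}=1$, the $k$-th term has expected $L^1$-norm at most $(\sum_{2^{k-1}\le m<2^k}a_m^2)^{1/2}\lesssim k^{-2}$. So $F$ is integrable, and (N) holds by Proposition \ref{prop:N}.

\emph{Size of $\varrho_G$.} Let $\Gamma_m:=2^{-m}N_m^{1/2}|\Lambda^{-1/2}\PP f_m|$. For $1<p<\infty$ we have $\|\Lambda^{-1}f_m\|_p\lesssim N_m^{-1}\|\eta_m\|_p$, so $\int\Gamma_m^p\lesssim2^{-m}$ by interpolation. By Plancherel's theorem and \eqref{Nm},
\[
\int\Gamma_m^2=\frac{4^{-m}}2\sum_l|\hat\eta_m(l)|^2\frac{N_ml^2}{(N_m^2+l^2)^{3/2}}\gtrsim2^{-m}.
\]
Also $\int\Gamma_m^2\le c^{1/2}\int\Gamma_m^{3/2}+|\{\Gamma_m>c\}|^{1/2}(\int\Gamma_m^4)^{1/2}$. Taking $c>0$ small, independently of $m$, we obtain $|\{\Gamma_m>c\}|\gtrsim2^{-m}$. As $\varrho_G\ge a_m2^{3m/4}\Gamma_m$, the decreasing rearrangement satisfies $\varrho_G^*(c'2^{-m})\gtrsim a_m2^{3m/4}$ for some $c'>0$. Therefore $\|\varrho_G\|_{L^{4/3,r}}^r\gtrsim\sum_ma_m^r=\infty$ for every $r<2$.
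\end{proof}

\section{Intermittent jets}\label{app:jets}
The following building blocks are a version of those in \cite{BCV}. The parameters are as in Section \ref{sec:par}.

Let $\Xi:=\{e_i\pm e_j:1\le i<j\le3\}$. The six matrices $\xi\otimes\xi$ form a basis of the symmetric matrices. So there are linear forms $\gamma_\xi$ such that, for symmetric $A$,
\begin{equation}\label{geom}
A=\sum_{\xi\in\Xi}\gamma_\xi(A)\,\xi\otimes\xi,\qquad\text{and moreover}\qquad\sum_{\xi\in\Xi}\xi\otimes\xi=4\,\Id.
\end{equation}
Fix pairwise disjoint closed lines $\mathcal L_\xi\subset\T^3$ with directions $\xi$. Fix a nonzero radial function $\Phi_0(|\cdot|)\in C_c^\infty(\R^2)$, and $\psi_0\in C_c^\infty(-1,1)$ with $\int\psi_0^2=2\pi$. Let $\psi$ be the $2\pi$-periodization of $\lambda^{(1-\ve)/2}\psi_0(\lambda^{1-\ve}\cdot)$, and define
\begin{gather*}
\Phi_\xi(x):=c\,\sigma^{-2}\lambda^{-1}\Phi_0\big(\lambda\dist(\sigma x,\mathcal L_\xi)\big),\qquad\phi_\xi:=\Delta\Phi_\xi,\qquad V_\xi:=\xi\otimes\nabla\Phi_\xi-\nabla\Phi_\xi\otimes\xi,\\
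\psi_\xi(t,x):=\psi\big(\sigma(\xi\cdot x+2\mu t)\big),\qquad h_\xi:=\psi_\xi^2\phi_\xi^2.
\end{gather*}
For large $\lambda$ the $\Phi_\xi$ are smooth and have disjoint supports, and the constant $c$ for which $\|\phi_\xi\|_2=1$ does not depend on $\lambda$. Since $\xi\cdot\nabla\Phi_\xi=0$ and $|\xi|^2=2$,
\begin{equation}\label{jetid}
\divv V_\xi=\phi_\xi\,\xi,\qquad\xi\cdot\nabla h_\xi=\mu^{-1}\partial_th_\xi.
\end{equation}
If one factor is a periodic function of $\xi\cdot x$ and the other is invariant along $\xi$, then averaging along $\xi$ shows that the mean of the product is the product of the means. Hence $\int h_\xi\,dx=1$, and the supports of $\psi_\xi(t)$ and $\Phi_\xi$ meet in a set of measure $\lesssim D^{-1}$. We have $|\psi_\xi|\lesssim\lambda^{(1-\ve)/2}$, $|\phi_\xi|\lesssim\lambda$ and $|V_\xi|\lesssim\lambda^{-\ve}$. A spatial derivative of $\psi_\xi$ costs a factor $\lambda$, a time derivative costs $\lambda\mu$, and a derivative of $\phi_\xi$ or $V_\xi$ costs $\lambda^{1+\ve}$. For $1\le r\le\infty$ this gives
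\begin{equation}\label{jetest}
\Big\||\nabla^i\partial_t^k\psi_\xi|\,\big(|\nabla^j\phi_\xi|+\lambda^{1+\ve}|\nabla^jV_\xi|\big)\Big\|_r\lesssim\lambda^i(\lambda\mu)^k\lambda^{j(1+\ve)}D^{\frac12-\frac1r},\qquad\|\nabla^jh_\xi\|_r\lesssim\lambda^{j(1+\ve)}D^{1-\frac1r}.
\end{equation}
Finally, $h_\xi$ is $2\pi/\sigma$-periodic in $x$. By rescaling, $H_\xi:=\nabla\Delta^{-1}h_\xi$ therefore satisfies
\begin{equation}\label{jetH}
\divv H_\xi=h_\xi-1,\qquad\|H_\xi\|_p\lesssim\sigma^{-1}\|h_\xi\|_p\lesssim\lambda^{-3\ve/4}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.
\bibitem{BCV} T.~Buckmaster, M.~Colombo and V.~Vicol, \emph{Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. 24 (2022).
\bibitem{BV} T.~Buckmaster and V.~Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019).
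\bibitem{CaZZ} W.~Cao, Z.~Zeng and D.~Zhang, \emph{Non-Leray--Hopf solutions to 3D stochastic hyper-viscous Navier--Stokes equations: beyond the Lions exponents}, arXiv:2411.06133.
\bibitem{CV} C.~Castaing and M.~Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.
\bibitem{CDZ} W.~Chen, Z.~Dong and X.~Zhu, \emph{Sharp nonuniqueness of solutions to stochastic Navier--Stokes equations}, SIAM J. Math. Anal. 56 (2024).
\bibitem{ChZZ} A.~Cheskidov, Z.~Zeng and D.~Zhang, \emph{Existence and non-uniqueness of weak solutions with continuous energy to the 3D deterministic and stochastic Navier--Stokes equations}, arXiv:2407.17463.
\bibitem{DLS09} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009).
\bibitem{DLS13} C.~De Lellis and L.~Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013).
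\bibitem{DY} H.~Dong and K.~Yamazaki, \emph{Remarks on the convex integration technique applied to singular stochastic partial differential equations}, arXiv:2601.09990.
\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).
\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
\bibitem{HZZ1} M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{Nonuniqueness in law of stochastic 3D Navier--Stokes equations}, J. Eur. Math. Soc. 26 (2024); arXiv:1912.11841.
\bibitem{HZZ2} M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and nonuniqueness}, Ann. Probab. 51 (2023); arXiv:2104.09889.
\bibitem{HZZ3} M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{Global existence and non-uniqueness for 3D Navier--Stokes equations with space-time white noise}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2112.14093.
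\bibitem{HZZ4} M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{A class of supercritical/critical singular stochastic PDEs: existence, non-uniqueness, non-Gaussianity, non-unique ergodicity}, J. Funct. Anal. 285 (2023).
\bibitem{KK} K.~Kinra and U.~Koley, \emph{Non-uniqueness of H\"older continuous solutions for stochastic Euler and hypodissipative Navier--Stokes equations}, arXiv:2407.20270.
\bibitem{LRS} T.~Lange, M.~Rehmeier and A.~Schenke, \emph{Non-uniqueness of Leray--Hopf solutions for the 3D fractional Navier--Stokes equations perturbed by transport noise}, arXiv:2412.16532.
\bibitem{LLZ} H.~L\"u, L.~L\"u and R.~Zhu, \emph{A proof of Onsager's conjecture for the stochastic 3D Euler equations}, arXiv:2505.06915.
\bibitem{LZ} L.~L\"u and R.~Zhu, \emph{Stationary solutions to stochastic 3D Euler equations in H\"older space}, arXiv:2401.09894.
\bibitem{LT} T.~Luo and E.~S.~Titi, \emph{Non-uniqueness of weak solutions to hyperviscous Navier--Stokes equations: on sharpness of J.-L. Lions exponent}, Calc. Var. Partial Differential Equations 59 (2020).
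\bibitem{Me} Y.~Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{RS} M.~Rehmeier and A.~Schenke, \emph{Nonuniqueness in law for stochastic hypodissipative Navier--Stokes equations}, Nonlinear Anal. 227 (2023); arXiv:2104.10798.
\bibitem{Y} K.~Yamazaki, \emph{Non-uniqueness in law of three-dimensional Navier--Stokes equations diffused via a fractional Laplacian with power less than one half}, arXiv:2104.10294.
\end{thebibliography}

\end{document}
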